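\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\bl}{\underline{\beta}}

\title{Backtracking can converge to strict saddle points:\\ linearized augmented Lagrangian, Gauss--Newton\\ and Armijo gradient methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient descent with a small constant step size avoids strict saddle points from almost every starting point. Lee, Simchowitz, Jordan and Recht asked in 2016 whether this remains true when the step size is chosen by backtracking. We show that it does not, even for generic parameters. For every choice of the parameters of the Armijo rule, we construct a polynomial in four variables on which gradient descent converges to a strict saddle from an open set of starting points, and does so for all nearby parameters. A single smooth coercive function produces this failure for all parameter choices. We deduce the same failure for the linearized augmented Lagrangian method with dynamic regularization, for every sufficiently large penalty parameter. For regularized Gauss--Newton methods, the failure occurs in two variables at a nondegenerate saddle and survives small perturbations of the problem. Finally, we prove that the linearized augmented Lagrangian method does avoid strict saddles if its regularization parameter is lowered only finitely many times.
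\end{abstract}

\section{Introduction}

Smooth nonconvex problems with equality constraints arise in matrix factorization, control and statistics, and they are often solved by the augmented Lagrangian methods that go back to \cite{Hes,Pow}. The first-order versions of these methods are guaranteed only to approach KKT points, yet in computations they tend to return minimizers. The usual explanation is that a saddle is an unstable fixed point, so the starting points attracted to it form a null set. This has been proved for several iterations with constant parameters. In practice, however, the step size or regularization weight is usually chosen by backtracking. We show that the explanation then breaks down.

\medskip
\noindent\textit{\textbf{Related work.}}
El Bourkhissi and Necoara \cite{EN} introduced a linearized augmented Lagrangian method (L-AL) that takes Gauss--Newton steps and finds its regularization parameter by backtracking. They obtain convergence to a KKT point and a bound of order $\epsilon^{-2}$ on the number of Jacobian evaluations. Related linearized schemes are studied in \cite{EN2,LDWW}. To account for the observation that such methods find minimizers, \cite{EN} turns to a second algorithm, which evaluates Hessians and takes cubic Newton steps under a strict saddle assumption adapted from \cite{GR}. The second-order guarantees in \cite{XW,HLP} also use curvature information. This leaves open whether L-AL itself avoids saddles.

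For gradient descent with a small constant step size, avoidance of strict saddles was proved in \cite{LSJR}. It was extended to non-isolated saddles in \cite{PP} and to other first-order methods in \cite{LPP}. Hong, Razaviyayn and Lee \cite{HRL} proved it for primal-dual methods with linear constraints and constant parameters. Escape can be very slow \cite{Du}, and avoidance can fail at the boundary of a feasible set defined by inequalities \cite{NLR}.

The question for line searches was raised in the conclusion of \cite{LSJR}. Truong \cite{Tru} treats a variant whose step size varies continuously with the point. The closest work to ours is by Mu\c{s}at and Boumal \cite{MB}. They modify the Armijo rule \cite{Arm} so that each search starts from the previously accepted step. They prove that, for every $\mathcal C^2$ function and almost every initial step size, this modified method avoids strict saddles.

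\medskip
\noindent\textit{\textbf{Drawback of existing works.}}
These results do not cover the standard Armijo rule, which restarts each search from the same trial step, or the rule in \cite{EN}, which tries a smaller regularization after each success. Such rules can switch between different maps forever, according to the current point. There are uncountably many switching sequences, so a null set for each sequence would not settle the matter.

There is a trivial counterexample for a single step size $\bar\alpha$. If $f(x)=C+\|x-x^*\|^2/(2\bar\alpha)$ on an open set, one step sends that set to a prescribed saddle $x^*$. This example relies on a singular iteration map and disappears when $\bar\alpha$ changes. The real question is therefore whether avoidance holds for almost all parameters, as in \cite{MB}. To our knowledge, it has remained open.

\medskip
\noindent\textit{\textbf{Our contribution.}}
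We answer this question in the negative and identify the cause.
\begin{enumerate}[(i)]
\item For every choice of the Armijo parameters, there is a polynomial on $\R^4$ for which an open set of starting points and parameters leads to a strict saddle (Theorem~\ref{thm:armijo}). Thus \emph{choosing both the starting point and the parameters at random does not guarantee avoidance}. One smooth coercive function produces the failure for all parameters (Corollary~\ref{cor:universal}).

\item There is one smooth equality-constrained problem on which L-AL converges to a strict saddle from an open set, for all backtracking parameters and all large penalties (Theorem~\ref{thm:lal}).

\item For regularized Gauss--Newton methods, including a Levenberg--Marquardt method, the failure occurs at a nondegenerate saddle of an \emph{open set of problems} (Theorem~\ref{thm:gn}).

\item If the regularization parameter is lowered only finitely many times, L-AL avoids strict saddles without using Hessians (Theorem~\ref{thm:positive}). This part adapts the arguments of \cite{HRL,MB} to nonlinear constraints.
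\end{enumerate}

In the counterexamples, the acceptance test acts as a feedback controller that holds the iterates near the unstable point. Stabilization by a two-valued control is a classical idea, which we borrow from sliding-mode control \cite{Utk} and from delta-sigma modulation with unstable filters \cite{Sch}. Our work is to realize such a controller inside a line search.

Sections~\ref{sec2} and~\ref{sec3} give the definitions and the methods. Section~\ref{sec4} contains the counterexamples, and Section~\ref{sec5} the positive result. The lemmas are proved in the Appendix.

\section{Problem formulation and preliminaries}\label{sec2}

We study the problem
\begin{equation}\label{P}
\min_{x\in\R^n} f(x)\quad\text{s.t.}\quad F(x)=0,
\end{equation}
where $F=(f_1,\dots,f_m)^T$ has Jacobian $J_F$. The case $m=0$ is allowed. Norms are Euclidean unless stated otherwise, and ``null'' refers to Lebesgue measure.

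\begin{assumption}\label{as}
The functions $f,f_1,\dots,f_m$ are of class $\mathcal C^2$.
\end{assumption}

\begin{definition}
A pair $(x,\lambda)$ is a \emph{KKT point} of \eqref{P} if $\nabla f(x)+J_F(x)^T\lambda=0$ and $F(x)=0$. Put $W=\nabla^2f(x)+\sum_i\lambda_i\nabla^2f_i(x)$. A KKT point is a \emph{strict saddle} if $d^TWd<0$ for some $d\in\ker J_F(x)$, and a \emph{second-order point} otherwise. It is \emph{nondegenerate} if $J_F(x)$ has full row rank and the quadratic form $W$ is nonsingular on $\ker J_F(x)$.
\end{definition}

\begin{definition}
A method with given parameters is \emph{trapped} on a problem if its iterates converge to a strict saddle from every point of some nonempty open set.
\end{definition}

\section{Linearized methods with backtracking}\label{sec3}

For $\rho>0$, define the augmented Lagrangian and its Gauss--Newton model at $\bar x$ by
\begin{align*}
\Lc_\rho(x,\lambda)&=f(x)+\langle\lambda,F(x)\rangle+\tfrac\rho2\|F(x)\|^2,\\
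\bar\Lc_\rho(x,\lambda;\bar x)&=f(\bar x)+\langle\nabla f(\bar x),x-\bar x\rangle+\langle\lambda,l_F(x;\bar x)\rangle+\tfrac\rho2\|l_F(x;\bar x)\|^2,
\end{align*}
where $l_F(x;\bar x)=F(\bar x)+J_F(\bar x)(x-\bar x)$. The acceptance test of \cite{EN} is stated there through a Lyapunov function. After its common terms are cancelled, it reads
\begin{equation}\label{test}
\Lc_\rho(x^+,\lambda^+)-\Lc_\rho(x_k,\lambda_k)\le\frac{3}{2\rho}\|\lambda^+-\lambda_k\|^2-\frac\beta2\|x^+-x_k\|^2 .
\end{equation}

\begin{algorithm}[h]
\caption{L-AL \cite{EN}, with first trial value $\bl$}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $x_0,\lambda_0$, $\rho>0$, $\mu>1$, $\bl>0$. Set $\beta\gets\bl$.
\For{$k=0,1,2,\dots$}
\State $x^+\gets\argmin_x\bar\Lc_\rho(x,\lambda_k;x_k)+\frac\beta2\|x-x_k\|^2$ and $\lambda^+\gets\lambda_k+\rho\,l_F(x^+;x_k)$
\State if \eqref{test} fails, set $\beta\gets\mu\beta$ and return to line 3
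\State $(x_{k+1},\lambda_{k+1})\gets(x^+,\lambda^+)$
\State $\beta\gets\max\{\beta/\mu,\bl\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\noindent We also consider two closely related methods.

\emph{Armijo gradient descent} has parameters $\pi=(\bar\alpha,\tau,r)\in\Pi:=(0,\infty)\times(0,1)^2$. It sets $x_{k+1}=x_k-\alpha\nabla f(x_k)$, where $\alpha$ is the first of $\bar\alpha,\tau\bar\alpha,\tau^2\bar\alpha,\dots$ such that $\Tc_\alpha(x_k)\le0$, with
\[
\Tc_\alpha(x)=f(x-\alpha\nabla f(x))-f(x)+r\alpha\|\nabla f(x)\|^2 .
\]
For $m=0$, Algorithm~\ref{alg} coincides with this method for $\pi=(1/\bl,1/\mu,1/2)$, as long as the accepted values of $\beta$ lie in $\{\bl,\mu\bl\}$.

The \emph{regularized Gauss--Newton method} minimizes $\Phi\in\mathcal C^2$ using a continuous field of matrices $C(x)\succeq0$. It updates $\beta$ as in Algorithm~\ref{alg}, with the following step and test:
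\begin{equation}\label{gn}
d=-(\beta I+C(x_k))^{-1}\nabla\Phi(x_k),\qquad \Phi(x_k+d)\le\Phi(x_k)-\tfrac\beta2\|d\|^2 .
\end{equation}
The choice $\Phi=\Lc_\rho(\cdot,\lambda)$, $C=\rho J_F^TJ_F$ gives the L-AL step with a frozen multiplier. The choice $\Phi=\frac12\|R\|^2$, $C=J_R^TJ_R$ gives a Levenberg--Marquardt method.

\section{Convergence analysis}\label{sec4}

We first describe the construction for the Armijo rule. Near the saddle, the gradient has a slow component and a stiff component. Long steps amplify the stiff component and short steps damp it. We arrange that $h$ long steps and one short step restore the ratio of the two components, and that once in each such cycle the test of the long step is a tie to leading order.

Higher-order terms break the tie. They decide whether the cycle starts with the long step or with the short one. The two orders have the same linear part but different quadratic parts. The line search therefore measures a small quantity and applies one of two small corrections. We choose the objective so that this feedback is the following stable system.

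\begin{lemma}[Relay]\label{lem:relay}
Let $0<\delta\le1/48$. For $Y\in\R^3$ and $\sigma\in\{-1,1\}$, put
\[
\mathcal R_\sigma(Y)=\big(Y_1+\delta Y_2+3\sigma,\;\;Y_2+\sigma,\;\;(1+\delta)Y_3-4\sigma\big).
\]
Let $y_1=Y_1+Y_3$, $y_2=2Y_2+Y_3-2y_1$ and $y_3=Y_2+y_1$. The set
\[
\mathcal B=\{Y:\ |y_1|\le2,\ |y_2|\le5,\ |y_3|\le12\}
\]
is compact, has nonempty interior, and satisfies $|Y_3|\le37$. If $Y\in\mathcal B$ and $\sigma y_1\ge-1/2$, then $\mathcal R_\sigma(Y)$ satisfies the three inequalities defining $\mathcal B$ with margin $\delta$.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

Fix $\pi_0=(\bar\alpha,\tau,r)\in\Pi$. The next lemma provides the cycle.

\begin{lemma}[Cycle]\label{lem:cycle}
There are an integer $h\ge1$ and a number $t>2$ such that
\begin{gather}
(t-1)^h|1-\tau t|=1,\qquad \frac h{t-1}+\frac{\tau}{\tau t-1}>0,\qquad(1+\tau)t\ne3,\label{cyc1}\\
(t-1)^2\big(\tau t/2-1+r\big)<t/2-1+r .\label{cyc2}
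\end{gather}
\end{lemma}
\begin{proof} See Appendix. \end{proof}

For example, if $r<1/2$, one can take $h=1$ and $t=1+1/\tau$. Set $\omega=t/\bar\alpha$. Write points of $\R^4$ as $x=(x_1,x_2,s,w)$, and introduce polar coordinates $(u,v)$ near the origin by
\[
(1+x_1,\,x_2)=(1+u)(\cos v,\sin v).
\]
Our model objective is the analytic function
\begin{equation}\label{model}
f(x)=\frac\kappa2v^2-\frac\theta2u^2+\frac{\omega+aw}{2}s^2-b\kappa^2v^2w+\frac c4s^4 ,
\end{equation}
where $\kappa,\theta,a>0$ and $b,c\in\R$ will be chosen below. Here $v$ is the slow variable, $s$ is the stiff one, and $u$ is unstable. The variable $w$ tunes the curvature in $s$, which lets the cycle adapt to a change of parameters. Each point $(0,0,0,w)$ is a strict saddle, with Hessian
\begin{equation}\label{hess}
\operatorname{diag}\big(-\theta,\ \kappa(1-2\kappa bw),\ \omega+aw,\ 0\big).
\end{equation}
For $v>0$ and $s\ne0$, we use the variables $q=\kappa^2v^2$ and $S=s^2/q$.

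\begin{lemma}[One step]\label{lem:step}
Near the origin, a gradient step of size $\alpha$ on \eqref{model} gives
\begin{equation}\label{step}
\begin{aligned}
q^+&=q(1-\kappa\chi)^2,&\quad S^+&=S\,\frac{(1-\alpha(\omega+aw+cqS))^2}{(1-\kappa\chi)^2},\\
w^+&=w-\alpha q\big(\tfrac a2S-b\big),& u^+&=(1+\alpha\theta)u+q\psi,
\end{aligned}
\end{equation}
and
\begin{equation}\label{Tform}
\Tc_\alpha/\alpha=qN_\alpha-\theta^2(1-r+\alpha\theta/2)u^2 .
\end{equation}
The functions $\chi,\psi,N_\alpha$ are analytic in $(q,S,w,u,\kappa,\alpha,r)$ near the set $\{q=w=u=\kappa=0\}$. On that set, $\chi=\alpha$, $\psi=\alpha^2/2$, the derivative $\partial_wN_\alpha$ does not depend on $c$, and
\begin{equation}\label{N0}
N_\alpha=\omega^2S(\alpha\omega/2-1+r)-(1-r),\qquad
\partial_uN_\alpha=2(1-r)+\tfrac12\alpha\theta(1-\alpha\theta).
\end{equation}
\end{lemma}
\begin{proof} See Appendix. \end{proof}

For a parameter triple $\pi$ near $\pi_0$, let $\alpha_1>\alpha_2$ be its first two trial steps. The constants in \eqref{model} and the integer $h$ stay fixed as $\pi$ varies. We consider two \emph{blocks} of $h+1$ steps:
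\[
\sigma=-1:\ (\alpha_1,\alpha_2,\alpha_1,\dots,\alpha_1),\qquad
\sigma=+1:\ (\alpha_2,\alpha_1,\alpha_1,\dots,\alpha_1).
\]
Consider first the limit $q=w=u=\kappa=0$, with $\pi=\pi_0$. A step of size $\alpha_i$ multiplies $S$ by $p_i^2$, where $p_i=1-\alpha_i\omega$. By \eqref{cyc1}, $p_1^2>1$ and $p_1^{2h}p_2^2=1$. By \eqref{N0}, $N_{\alpha_1}$ is increasing in $S$ and vanishes at
\[
S_0=\frac{1-r}{\omega^2(t/2-1+r)}.
\]
Starting from $S_0$, the test of the first long step is thus a tie. If that step is accepted, then $S=p_1^2S_0$. At this value $N_{\alpha_1}>0$, while $N_{\alpha_2}<0$ by \eqref{cyc2}. If it is rejected, then $N_{\alpha_2}<N_{\alpha_1}=0$ at $S_0$. All other steps in either block start at values $p_1^{-2j}S_0$ with $1\le j\le h$, where $N_{\alpha_1}<0$. Hence
\begin{equation}\label{signs}
\text{after the first test, every test in either block has the strict sign needed to follow that block.}
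\end{equation}
Both blocks return to $S_0$. We now magnify a neighborhood of this cycle by the factor $1/q$.

\begin{lemma}[Limit dynamics]\label{lem:limit}
There are constants $\theta,a,H>0$, $b,c\in\R$, $\delta\in(0,1/48]$ and $\epsilon\in[0,1/(4\cdot37^2)]$, continuous functions $S^*(\kappa,\pi)$ and $w^*(\kappa,\pi)$ equal to $S_0$ and $0$ at $(0,\pi_0)$, and a fixed invertible affine map $Z\mapsto Y$, with the following property. In the coordinates
\begin{equation}\label{Z}
Z=\Big(\frac1{2q}\log\frac S{S^*},\ \ \frac{w-w^*}{q},\ \ \frac uq\Big),
\end{equation}
the value of $Y$ after block $\sigma$ and the scaled test $\Tc_{\alpha_1}/(\alpha_1Hq^2)$ are functions of $(q,Y,\kappa,\pi)$ that extend continuously to $q=0$ and $\kappa=0$. At $(q,\kappa,\pi)=(0,0,\pi_0)$, they equal
\[
\mathcal R_\sigma(Y)\qquad\text{and}\qquad y_1-\epsilon Y_3^2,
\]
respectively.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

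The margin in Lemma~\ref{lem:relay} allows us to leave the limit and to tolerate errors.

\begin{lemma}[Trapping region]\label{lem:trap}
There are $\kappa,\nu>0$ and a neighborhood $\mathcal N$ of $\pi_0$ such that the following holds for every sufficiently small $\bar q>0$ and every $\pi\in\mathcal N$. Start Armijo gradient descent on \eqref{model} in
\[
\mathcal K_\pi=\{x:\ v>0,\ s\ne0,\ q\le\bar q,\ Y\in\mathcal B\}.
\]
At an iterate with value $q$, allow errors of at most $\nu q^2$ in each test value, $\nu q^{3/2}$ in the new $v$ and $s$, and $\nu q$ in the new $u$ and $w$. Then only $\alpha_1$ and $\alpha_2$ are tried, the iterates return to $\mathcal K_\pi$ every $h+1$ steps, and
\begin{equation}\label{decay}
\tfrac12q_k\le q_{k+1}\le(1-\kappa\alpha_2/2)\,q_k,\qquad |u_k|+|w_k-w^*|+s_k^2=\mathcal O(q_k),
\end{equation}
uniformly over these runs. All iterates and trial points lie in the open unit ball.
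\end{lemma}
\begin{proof} See Appendix. \end{proof}

\subsection{Armijo gradient descent}

\begin{theorem}\label{thm:armijo}
Let $\pi_0\in\Pi$.
\begin{enumerate}[(a)]
\item There are a polynomial $P$ on $\R^4$ of degree at most five, a neighborhood $\mathcal N$ of $\pi_0$, and an open ball $\mathcal U$ with the following property. For every $\pi\in\mathcal N$ and every $x_0\in\mathcal U$, Armijo gradient descent on $P$ converges R-linearly to a strict saddle.
\item There is a polynomial on $\R^4$ of degree at most five on which the method with parameters $\pi_0$ is trapped at a nondegenerate saddle.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the constants from Lemmas~\ref{lem:limit} and~\ref{lem:trap}, and let $P$ be the Taylor polynomial of degree five of \eqref{model} at the origin. The function \eqref{model} has the form $A_0(x_1,x_2)+wA_1(x_1,x_2)$ plus a quartic polynomial in $(s,w)$. Consequently, uniformly for $|w|\le1$,
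\[
P-f=\mathcal O(\|(x_1,x_2)\|^5),\qquad \nabla P-\nabla f=\mathcal O(\|(x_1,x_2)\|^4).
\]
In particular, the points $(0,0,0,w)$ are critical for $P$, with the same Hessian \eqref{hess}.

Since $\kappa$ is now fixed, at an iterate obeying \eqref{decay} and at its trial points we have $\|(x_1,x_2)\|=\mathcal O(\sqrt q)$ and $\nabla f=\mathcal O(\sqrt q)$. Replacing $f$ by $P$ therefore changes a step by $\mathcal O(q^2)$ and a test value by $\mathcal O(q^{5/2})$. Choose $\bar q$ so that these errors are at most half of those allowed in Lemma~\ref{lem:trap}. By induction on $k$, that lemma applies to every run on $P$ that starts in $\mathcal K_\pi$. By \eqref{decay}, the run converges R-linearly to the strict saddle $(0,0,0,w^*)$.

Choose a point with $v,s>0$, $q=\bar q/2$ and $Y=0$ for $\pi=\pi_0$. The coordinates \eqref{Z} are continuous in $(x,\pi)$ near this point. After shrinking $\mathcal N$, a closed ball around it lies in every $\mathcal K_\pi$, $\pi\in\mathcal N$. Its interior is the required set $\mathcal U$, which proves (a).

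For (b), add $\frac{\nu'}2(w-w^*)^2$ to $P$, where $w^*=w^*(\kappa,\pi_0)$ and $\nu'>0$. At the points under consideration, both $w-w^*$ and $\partial_wP$ are $\mathcal O(q)$. The added term changes only the new $w$, by $\mathcal O(\nu'q)$, and the test values, by $\mathcal O(\nu'q^2)$. For small $\nu'$, Lemma~\ref{lem:trap} still applies. The zero entry of \eqref{hess} is now $\nu'$, so the limit is nondegenerate.
\end{proof}

\begin{remark}
The matrices $I-\alpha_i\nabla^2P$ are invertible at the limit, so neither step map collapses an open set nearby. For each of the two constant step sizes, the local stable set is null. It is the switching between them that creates an open basin.
\end{remark}

\begin{corollary}\label{cor:universal}
\begin{enumerate}[(a)]
\item There is a coercive function $f_0\in\mathcal C^\infty(\R^4)$ on which Armijo gradient descent is trapped for every $\pi\in\Pi$.
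\item Given $\pi_0\in\Pi$ and a bounded set $X\subset\R^4$, there is a smooth coercive function on which the method converges to a strict saddle from every $x_0\in X$, for all $\pi$ near $\pi_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The runs in Theorem~\ref{thm:armijo} evaluate $P$ only in the unit ball, and they are unaffected by adding a constant to $P$. Countably many of the neighborhoods $\mathcal N$ cover $\Pi$. Translate the corresponding polynomials to centers $(5i,0,0,0)$, $i\ge1$. Add a constant to each so that it exceeds $\|x\|^2$ on the ball of radius two around its center. Interpolate with $\|x\|^2$ by smooth cutoffs that are supported in these balls and equal one on the unit balls. The resulting function satisfies $f_0\ge\|x\|^2$, and (a) follows.

For (b), translate one example far from $X$, and let $x^\circ$ be the center of $\mathcal U$. On a neighborhood of the closure of $X$, define the objective to be $C+\|x-x^\circ\|^2/(2\bar\alpha_0)$, where $\bar\alpha_0$ is the first entry of $\pi_0$. Join the pieces as above. For $\pi$ near $\pi_0$, the first trial step maps $X$ into $\mathcal U$, and it is accepted if $C$ is large enough.
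\end{proof}

\subsection{The linearized augmented Lagrangian method}

\begin{theorem}\label{thm:lal}
There is an instance of \eqref{P} with $n=5$, $m=1$ and $\mathcal C^\infty$ data such that $\|J_F\|\equiv1$, the function $f+\frac12\|F\|^2$ is coercive, and the following holds. For every $\mu>1$, $\bl>0$ and $\rho\ge4\mu^2\bl$, Algorithm~\ref{alg} converges to a strict saddle from a nonempty open set of pairs $(x_0,\lambda_0)$.
\end{theorem}

\begin{proof}
Write $x=(\xi,z)\in\R^4\times\R$, and take $f(x)=f_0(\xi)$ and $F(x)=z$, with $f_0$ from Corollary~\ref{cor:universal}. Line 3 gives
\[
\xi^+=\xi-\frac1\beta\nabla f_0(\xi),\qquad z^+=\frac{\beta z-\lambda}{\rho+\beta},\qquad \lambda^+=\frac{\beta(\lambda+\rho z)}{\rho+\beta}.
\]
The terms of $\Lc_\rho$ involving $z$ and $\lambda$ change by $\rho(z^+)^2-(\beta+\rho/2)(z^+-z)^2$. Hence \eqref{test} is equivalent to
\begin{equation}\label{slack}
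\Tc_{1/\beta}(\xi)\le\frac{\rho+\beta}2(z^+-z)^2+\frac\rho2(z^+)^2,
\end{equation}
where $\Tc$ is the Armijo test for $f_0$ with $r=1/2$.

Put $V=\bl z^2+\lambda^2/\rho$. Expanding the squares gives
\[
\beta(z^+)^2+\frac{(\lambda^+)^2}\rho=\frac\beta{\rho+\beta}\Big(\beta z^2+\frac{\lambda^2}\rho\Big).
\]
Thus, for $\beta\in\{\bl,\mu\bl\}$, we have $V^+\le(\mu^2\bl/\rho)V\le V/4$. The right side of \eqref{slack} is at most $C_1V$, where $C_1$ depends only on $(\rho,\mu,\bl)$.

Use the copy of $P$ in $f_0$ whose neighborhood $\mathcal N$ contains $(1/\bl,1/\mu,1/2)$. Start in the nonempty open set defined by $\xi_0\in\mathcal U$ and $C_1V_0<\nu q_0^2/2$. By \eqref{decay}, $q^2$ shrinks by a factor of at most four per step. Inductively, $C_1V_k\le\nu q_k^2/2$, so the right side of \eqref{slack} fits within the unused half of the test tolerance in Lemma~\ref{lem:trap}. Only $\bl$ and $\mu\bl$ are tried, and line 6 resets $\beta$ to $\bl$ each time. Therefore $\xi_k$ converges to a strict saddle $\xi^*$ of $f_0$, while $(z_k,\lambda_k)\to0$. The pair $((\xi^*,0),0)$ is a strict saddle of \eqref{P}.
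\end{proof}

The theorem is consistent with the results in \cite{EN} for this algorithm, which assert only first-order optimality.

\subsection{The regularized Gauss--Newton method}

For gradient descent, the linear parts of the step maps commute, which is why the construction above uses second-order terms. For \eqref{gn}, the linear parts need not commute. This permits a simpler trap that persists when the problem is perturbed.

\begin{theorem}\label{thm:gn}
For every $\mu_0>1$ and $\bl_0>0$, there are symmetric $2\times2$ matrices $K_0$ and $C_0\succeq0$, with $\det K_0<0$, such that the following holds. Suppose that $\nabla\Phi(x^*)=0$ and that $(\nabla^2\Phi(x^*),C(x^*),\mu,\bl)$ is sufficiently close to $(K_0,C_0,\mu_0,\bl_0)$. Then \eqref{gn} converges to the nondegenerate saddle $x^*$ from a nonempty open set.
\end{theorem}

\begin{proof}
By rescaling $\Phi$ and $C$, we may assume $\bl_0=1$. First let $(\mu,\bl)=(\mu_0,1)$, and define
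\[
T_*=\frac{8\mu}{17\mu+1},\quad j=\frac{\mu-1}{17\mu+1},\quad
\varphi_\beta(T)=\frac1\beta\Big(2T-T^2-\frac{T^2}{4\beta}\Big),\quad \ell=\varphi_1(T_*).
\]
We have $T_*\in(\frac49,\frac8{17})$, $\ell>0.64$, and $\mathcal I:=[T_*-2j,T_*+2j]\subset(\frac13,\frac35)$. For small $\eta>0$, take
\[
K_0=\begin{pmatrix}\eta^{-4}(2-\ell\eta^2)&\eta^{-1}\\ \eta^{-1}&-1/4\end{pmatrix},\qquad
C_0=\begin{pmatrix}\eta^{-4}&0\\0&0\end{pmatrix}.
\]
Consider $\Phi(x)=\frac12x^TK_0x$ and $C\equiv C_0$. Write the gradient as $A(\eta^{-2},\eta T)$, with $A\ne0$ and $T\in\mathcal I$. For $\beta\in\{1,\mu\}$, the step is $d=-A\big(\eta^2/(1+\beta\eta^4),\ \eta T/\beta\big)$. Substitution gives
\begin{align}
A^+&=-A\big(1-\eta^2(\ell-T/\beta)+\mathcal O(\eta^4)\big),\label{gn1}\\
T^+&=1-\big(1+\tfrac1{4\beta}\big)T+\mathcal O(\eta^2),\label{gn2}\\
\Phi(x+d)-\Phi(x)+\tfrac\beta2\|d\|^2&=\tfrac12A^2\eta^2\big(\varphi_\beta(T)-\ell+\mathcal O(\eta^2)\big).\label{gn3}
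\end{align}
The function $\varphi_1$ is concave and strictly increasing on $\mathcal I$, and $\varphi_1'(T_*)<1$. Hence $\varphi_1\le\ell+2j=\ell+\frac{T_*}4(1-\frac1\mu)$ on $\mathcal I$. It follows that
\[
\varphi_\mu(T)=\frac1\mu\Big(\varphi_1(T)+\frac{T^2}4\Big(1-\frac1\mu\Big)\Big)
\le\frac\ell\mu+\frac14\Big(1-\frac1\mu\Big)<\ell\qquad(T\in\mathcal I).
\]
For small $\eta$, \eqref{gn3} now shows that $\beta=\mu$ always passes the test. It also shows that $\beta=1$ passes when $T\le T_*-j/5$ and fails when $T\ge T_*+j/5$.

Set $\sigma=-1$ if $\beta=1$ is accepted, and $\sigma=1$ otherwise. Then \eqref{gn2} becomes
\[
T^+-T_*=\sigma j-\big(1+\tfrac1{4\beta}\big)(T-T_*)+\mathcal O(\eta^2).
\]
Since $\sigma(T-T_*)\in[-j/5,2j]$, we obtain $|T^+-T_*|\le\frac32j+\mathcal O(\eta^2)$. Since $\ell-T/\beta>0.04$, \eqref{gn1} gives a contraction of $|A|$. Fix $\eta$ so small that $|T^+-T_*|<2j$ and $0<|A^+/A|<1$ throughout.

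For a general $\Phi$, the gradient is a local coordinate system near $x^*$. The ratio $A^+/A$, the value $T^+$, and the test value divided by $A^2$ approach the expressions above, uniformly for $T\in\mathcal I$, as $A\to0$ and the data approach $(K_0,C_0,\mu_0,1)$. All the inequalities used are strict on compact sets, so they persist. The region where $T\in\mathcal I$ and $|A|$ is small and nonzero is therefore invariant, and $A\to0$ geometrically there.
\end{proof}

\begin{remark}
Both special cases of \eqref{gn} realize these matrices. Let $f(x)=\frac12x^T(K_0-C_0)x$ and $C_0=\operatorname{diag}(c_0,0)$. For the frozen-multiplier method, take $F(x)=\sqrt{c_0/\rho}\,x_1$ and $\lambda=0$. The limit is then the strict \emph{maximizer} of \eqref{P}. For Levenberg--Marquardt, take $R(x)=(\sqrt{c_0}\,x_1,\,1+f(x))$.
\end{remark}

\section{Improved convergence under finitely many resets}\label{sec5}

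The traps above lower $\beta$ infinitely often. We now show that this is necessary for almost every $\bl$. Let $\mathcal G_\beta(x,\lambda)=(x^+,\lambda^+)$ be the map in line 3 of Algorithm~\ref{alg}. Under Assumption~\ref{as}, it is of class $\mathcal C^1$, and its fixed points are exactly the KKT points.

\begin{lemma}[Instability]\label{lem:unstable}
For every $\beta,\rho>0$, there is a null set $\Omega_\beta$ that is eventually entered by every orbit of $\mathcal G_\beta$ converging to a strict saddle.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

\begin{lemma}[Preimages]\label{lem:preimage}
Fix $\rho>0$. For almost every $\beta>0$, preimages of null sets under $\mathcal G_\beta$ are null.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

\begin{lemma}[Acceptance]\label{lem:accept}
If $(x_k,\lambda_k)$ ranges over a bounded set, then \eqref{test} holds for all $\beta$ above a threshold that depends only on that set, the problem and $\rho$.
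\end{lemma}
\begin{proof} See Appendix. \end{proof}

\begin{theorem}\label{thm:positive}
Let Assumption~\ref{as} hold, and fix $\rho>0$ and $\mu>1$. Modify Algorithm~\ref{alg} so that line 6 is executed only finitely many times in each run, according to any rule. Then, for almost every $\bl>0$ and almost every $(x_0,\lambda_0)$, if the iterates converge, their limit is a second-order point of \eqref{P}.
\end{theorem}

\begin{proof}
All values of $\beta$ belong to the countable set $\{\mu^i\bl:i\ge0\}$. For almost every $\bl$, Lemma~\ref{lem:preimage} applies to all of them. Fix such a $\bl$.

Along a convergent run, the accepted values of $\beta$ are eventually nondecreasing, and they are bounded by Lemma~\ref{lem:accept}. They are therefore eventually equal to some $\beta_\infty$. The limit is a fixed point of $\mathcal G_{\beta_\infty}$, hence a KKT point. If it is a strict saddle, Lemma~\ref{lem:unstable} gives
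\[
(x_0,\lambda_0)\in(\mathcal G_{\beta_k}\circ\cdots\circ\mathcal G_{\beta_1})^{-1}(\Omega_{\beta_\infty})
\]
for some finite sequence $\beta_1,\dots,\beta_k$. There are countably many sets of this form, and each is null.
\end{proof}

\section{Conclusions}

Backtracking can hold a descent method near an unstable point, and the convergence to that point can be linear. This occurs for every choice of the Armijo parameters and for the linearized augmented Lagrangian method with arbitrarily large penalties. For Gauss--Newton methods it occurs on an open set of problems. For L-AL, limiting the number of times the regularization is lowered restores avoidance.

Our examples are worst-case constructions and do not show that trapping is common in applications. One case also remains open. For Armijo gradient descent, we obtain an open set of parameters with non-isolated saddles, and a nondegenerate saddle with prescribed parameters. We do not know whether the method avoids nondegenerate saddles for almost all parameters. The same question is open for Algorithm~\ref{alg}.

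\section*{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:relay}.}
The map $Y\mapsto y$ is invertible, with $Y_2=y_3-y_1$ and $Y_3=4y_1+y_2-2y_3$. This proves the claims about $\mathcal B$. In these coordinates, $\mathcal R_\sigma$ reads
\[
y_1^+=y_1-\sigma+\delta(3y_1+y_2-y_3),\quad
y_2^+=(1-\delta)y_2-2\delta y_1,\quad
y_3^+=(1-\delta)y_3+\delta(3y_1+y_2).
\]
Since $\sigma y_1\in[-\frac12,2]$, we have $|y_1-\sigma|\le\frac32$. Hence $|y_1^+|\le\frac32+23\delta\le2-\delta$. The other two equations give $|y_2^+|\le5-\delta$ and $|y_3^+|\le12-\delta$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:cycle}.}
Since $|1-2\tau|<1$, the function $-\log|1-\tau t|/\log(t-1)$ is continuous just to the right of $2$ and tends to $+\infty$ as $t\downarrow2$. It therefore takes every large integer value $h$ at a point $t_h$, with $t_h\to2$. This gives the equality in \eqref{cyc1}.

If $\tau\ge1/2$, both terms of the second expression in \eqref{cyc1} are positive. If $\tau<1/2$, its second term stays bounded and its first tends to infinity. The condition $(1+\tau)t\ne3$ holds for all $t>2$ close to $2$. Finally, \eqref{cyc2} holds strictly at $t=2$, and hence at $t_h$ for large $h$. \qed

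\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:step}.}
Put $B=1+(1+\alpha\theta)u$ and $E=\alpha(1-2\kappa bw)/(1+u)$. In the orthonormal frame formed by the radial, angular, $s$ and $w$ directions,
\[
\nabla f=\Big(-\theta u,\ \ \sqrt q\,E/\alpha,\ \ (\omega+aw+cqS)s,\ \ q(\tfrac a2S-b)\Big).
\]
The new point has radial component $B$ and angular component $-\sqrt qE$, measured from the center of the polar coordinates. Thus $1+u^+=\sqrt{B^2+qE^2}$ and $v^+=v-\arctan(\sqrt qE/B)$. This is \eqref{step}, with
\[
\chi=\frac1{\sqrt q}\arctan\frac{\sqrt qE}B,\qquad \psi=\frac{E^2}{B+\sqrt{B^2+qE^2}} .
\]
The function $\chi$ is analytic in $q$ because $\arctan$ is odd.

Write $f=\frac q{2\kappa}-\frac\theta2u^2+qg$, where $g=\frac12(\omega+aw)S-bw+\frac c4qS^2$. Note that $(q^+-q)/(2\kappa)=-q\chi(1-\kappa\chi/2)$, which is regular at $\kappa=0$. Collecting terms gives \eqref{Tform}, with
\begin{align*}
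\alpha N_\alpha={}&-\chi(1-\kappa\chi/2)-\theta(1+\alpha\theta)u\psi-\tfrac\theta2q\psi^2+(1-\kappa\chi)^2g^+-g\\
&+r\alpha\Big(E^2/\alpha^2+S(\omega+aw+cqS)^2+q(\tfrac a2S-b)^2\Big).
\end{align*}
This expression is analytic, and $c$ occurs in it only through the product $cq$. At $q=w=\kappa=0$, it reduces to
\[
N_\alpha=-\frac1{(1+u)B}-\frac{\theta(1+\alpha\theta)u\psi}\alpha+\frac r{(1+u)^2}+\omega^2S(\alpha\omega/2-1+r).
\]
Evaluating and differentiating at $u=0$, where $\psi=\alpha^2/2$, gives \eqref{N0}. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:limit}.}
For now, let $\theta,a>0$ and $b,c$ be arbitrary.

\emph{Step 1: the common fixed point.} On $\{q=u=0\}$, both blocks fix $q,u,w$. They add the same quantity to $\frac12\log S$, namely
\[
h\log\Big|\frac{1-\alpha_1(\omega+aw)}{1-\kappa\alpha_1(1-2\kappa bw)}\Big|+\log\Big|\frac{1-\alpha_2(\omega+aw)}{1-\kappa\alpha_2(1-2\kappa bw)}\Big|.
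\]
At $(w,\kappa,\pi)=(0,0,\pi_0)$, this quantity vanishes. Its derivative in $w$ there is $aD$, where
\[
D=\frac{h\alpha_1}{\alpha_1\omega-1}+\frac{\alpha_2}{\alpha_2\omega-1}>0
\]
by \eqref{cyc1}. The implicit function theorem gives a zero $w^*(\kappa,\pi)$. Since $\partial_SN_{\alpha_1}>0$, it also gives $S^*(\kappa,\pi)$ such that $N_{\alpha_1}=0$ at $(q,S,w,u)=(0,S^*,w^*,0)$. Both blocks fix this point.

Now substitute \eqref{Z}. After either block, the quantities $\log(S/S^*)$, $w-w^*$ and $u$ are analytic functions of $(q,Z,\kappa,\pi)$ that vanish at $q=0$. The new value of $q$ is $q$ times a nonvanishing analytic function. Hence the new $Z$ extends analytically to $q=0$. By \eqref{Tform}, so does $\Tc_{\alpha_1}/q^2$.

\emph{Step 2: the limit of the blocks.} From here on, $(q,\kappa,\pi)=(0,0,\pi_0)$. Normalize $S$ within a block by its value on the cycle at that step. By \eqref{step}, a step of size $\alpha$ from the cycle value $S$ acts as
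\begin{equation}\label{limstep}
Z_1^+=Z_1+\frac{\alpha(aZ_2+cS)}{\alpha\omega-1},\qquad
Z_2^+=Z_2-\alpha\big(\tfrac a2S-b\big),\qquad
Z_3^+=(1+\alpha\theta)Z_3+\frac{\alpha^2}2 .
\end{equation}
Block $-1$ begins with the pairs $(\alpha,S)=(\alpha_1,S_0),(\alpha_2,p_1^2S_0)$. Block $+1$ begins with $(\alpha_2,S_0),(\alpha_1,p_2^2S_0)$. Their remaining pairs coincide. Put $\Delta=\alpha_1\alpha_2(\alpha_1-\alpha_2)>0$. We use the identities
\begin{align*}
\alpha_1(1-p_2^2)-\alpha_2(1-p_1^2)&=\omega^2\Delta,\\
\frac{\alpha_1}{p_1}(1-p_2^2)-\frac{\alpha_2}{p_2}(1-p_1^2)&=\omega^2\Delta\,\frac{1+p_1+p_2}{p_1p_2},\\
\big[\alpha_1^2(1+\alpha_2\theta)+\alpha_2^2\big]-\big[\alpha_2^2(1+\alpha_1\theta)+\alpha_1^2\big]&=\theta\Delta .
\end{align*}
Composing \eqref{limstep} shows that block $\sigma$ acts as
\begin{equation}\label{block}
Z_1^+=Z_1+aDZ_2+e_1+\sigma e_0,\quad
Z_2^+=Z_2+e_2+\sigma a\Gamma,\quad
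Z_3^+=(1+\delta)Z_3+e_3-\sigma\gamma,
\end{equation}
where the $e_i$ are constants and
\[
\Gamma=\tfrac14S_0\omega^2\Delta,\qquad
\gamma=\tfrac14\theta\Delta(1+\alpha_1\theta)^{h-1},\qquad
1+\delta=(1+\alpha_1\theta)^h(1+\alpha_2\theta).
\]
We need three facts about the constants.
\begin{itemize}
\item $e_3$ is positive and does not depend on $a,b,c$.
\item $e_2$ does not depend on $c$, and it is affine in $b$ with slope $h\alpha_1+\alpha_2>0$.
\item $e_0$ is affine in $c$ with slope $S_0\omega^2\Delta(1+p_1+p_2)/(2p_1p_2)$. This slope is nonzero because $1+p_1+p_2=3-(1+\tau)t\ne0$.
\end{itemize}
The first two follow directly from \eqref{limstep}, and the third follows from the second identity above.

\emph{Step 3: the limit of the test.} By \eqref{Tform}, \eqref{N0} and the definition of $S_0$,
\[
\frac{\Tc_{\alpha_1}}{\alpha_1q^2}=2(1-r)Z_1+n_2Z_2+n_3Z_3+n_0-n_4Z_3^2 .
\]
Here $n_0$ is a constant, $n_2=\partial_wN_{\alpha_1}$ does not depend on $c$, and
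\[
n_3=2(1-r)+\tfrac12\alpha_1\theta(1-\alpha_1\theta),\qquad n_4=\theta^2(1-r+\alpha_1\theta/2).
\]
Take $\theta\le1/\alpha_1$, and define
\[
\hat n=n_3+2n_4e_3/\delta\ge2(1-r),\qquad H=\hat n\gamma/4,\qquad \epsilon=n_4\gamma/(4\hat n).
\]
These numbers do not depend on $a,b,c$. As $\theta\downarrow0$, we have $\delta=\mathcal O(\theta)$ and $\epsilon=\mathcal O(\theta^3)$. Fix $\theta$ so that $\delta\le1/48$ and $\epsilon\le1/(4\cdot37^2)$. Now put
\[
Y_1=\frac{2(1-r)Z_1+n_2Z_2+\hat n_0}H,\qquad
Y_2=\frac{2(1-r)(aDZ_2+e_1)}{\delta H},\qquad
Y_3=\frac4\gamma\Big(Z_3+\frac{e_3}\delta\Big),
\]
where $\hat n_0=n_0-n_3e_3/\delta-n_4e_3^2/\delta^2$. This affine map is invertible, and the test equals $H(Y_1+Y_3-\epsilon Y_3^2)$.

\emph{Step 4: choice of the coefficients.} Choose $a>0$, then $b$, and then $c$, so that
\[
2(1-r)a^2D\Gamma=\delta H,\qquad e_2=0,\qquad 2(1-r)e_0+n_2a\Gamma=3H .
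\]
This is possible because $D\Gamma>0$ and by the facts in Step 2. With these choices, \eqref{block} becomes $Y^+=\mathcal R_\sigma(Y)$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:trap}.}
On $\mathcal B$, we have $\epsilon Y_3^2\le1/4$. By Lemma~\ref{lem:limit} and compactness, there is a neighborhood of $(0,0,\pi_0)$ in the variables $(q,\kappa,\pi)$ on which the following hold for every $Y\in\mathcal B$ and both blocks.
\begin{enumerate}[(1)]
\item The block differs from $\mathcal R_\sigma$ by at most $\delta/2$ in each of $y_1,y_2,y_3$.
\item The scaled first test differs from $y_1$ by at most $3/8$.
\item For every later test, $\Tc_\alpha/q$ has the sign given by \eqref{signs} and is bounded away from zero.
\item At every step, $\frac34\alpha_2\le\chi\le2\alpha_1$ and $\kappa\alpha_1\le1/8$.
\end{enumerate}
For (3), note that $u=\mathcal O(q)$ throughout a block, so $\Tc_\alpha/(\alpha q)=N_\alpha+\mathcal O(q)$. Fix a positive $\kappa$ and a bounded neighborhood $\mathcal N$ of $\pi_0$ within this range, with $|w^*|\le1/2$.

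The allowed errors change $\log q$, $\log S$, $w$ and $u$ by $\mathcal O(\nu q)$ at each step. The step maps are Lipschitz in these variables, and a block has a fixed length. At the end of a block, the errors therefore change $Y$ by $\mathcal O(\nu)$. Choose $\nu$ so that each $y_i$ changes by at most $\delta/2$, the scaled first test changes by at most $1/8$, and the signs in (3) are preserved.

The method then follows one of the two blocks. It chooses $\sigma=+1$ exactly when the first test is positive, so (2) gives $\sigma y_1\ge-1/2$. Lemma~\ref{lem:relay} and (1) show that $Y$ returns to $\mathcal B$.

By (4), $\frac9{16}\le(1-\kappa\chi)^2\le1-\frac34\kappa\alpha_2$. After a further reduction of $\nu$, this gives the bounds on $q_{k+1}$ in \eqref{decay}. Thus the iterate returns to $\mathcal K_\pi$, and the argument repeats. The remaining estimate in \eqref{decay} follows from the boundedness of $\mathcal B$. Finally, $v=\sqrt q/\kappa$, so all iterates and trial points lie in the unit ball once $\bar q$ is small. \qed

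\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:unstable}.}
At a strict saddle, write $J=J_F(x^*)$. The derivative $M$ of $\mathcal G_\beta$ maps $(d,l)$ to the solution $(d^+,l^+)$ of
\[
Wd+J^Tl^++\beta(d^+-d)=0,\qquad l^+=l+\rho Jd^+ .
\]
Hence $\zeta>1$ is an eigenvalue of $M$ whenever the symmetric matrix
\[
W+\frac{\rho\zeta^2}{\zeta-1}J^TJ+\beta(\zeta-1)I
\]
is singular. This matrix is positive definite for large $\zeta$. For $\zeta$ close to $1$, its quadratic form is negative at a direction $d\in\ker J$ with $d^TWd<0$. It is therefore singular for some $\zeta>1$.

We now use the standard cone argument; compare \cite{Shub}. Split the space as $E_1\oplus E_2$, where $E_1\ne\{0\}$ corresponds to the eigenvalues of modulus greater than one. Choose norms such that $M$ expands $E_1$ by at least $a_1$ and has norm at most $a_2$ on $E_2$, with $a_1>a_2>1$. Use the maximum of these norms on the sum. On a small ball around the saddle, $\mathcal G_\beta-M$ has Lipschitz constant less than $(a_1-a_2)/2$.

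Suppose that the difference of two distinct points of this ball has an $E_1$ component at least as large as its $E_2$ component. The same then holds for their images, and the $E_1$ component grows by a factor of at least $(a_1+a_2)/2>1$. The two orbits cannot both remain in the ball. Consequently, the points whose orbits remain there lie on a Lipschitz graph over a subset of $E_2$, and this graph is null. Countably many such open balls cover all strict saddles. Let $\Omega_\beta$ be the union of their graphs. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:preimage}.}
We have $x^+=x-(\beta I+\rho J_F^TJ_F)^{-1}\nabla_x\Lc_\rho(x,\lambda)$. For fixed $(x,\lambda)$, the Jacobian determinant of $\mathcal G_\beta$ is thus a rational function of $\beta$. As $\beta\to\infty$, the Jacobian tends to $\left(\begin{smallmatrix}I&0\\ \rho J_F&I\end{smallmatrix}\right)$, so the determinant has only finitely many zeros. By Fubini's theorem, for almost every $\beta$ it is nonzero outside a closed null set of points. The complement of that set is a countable union of open sets on which $\mathcal G_\beta$ is a $\mathcal C^1$ diffeomorphism. The claim follows. \qed

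\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:accept}.}
For $\beta\ge1$, both $d=x^+-x_k$ and $\lambda^+$ remain bounded. Taylor's formula and the dual update give
\[
\Lc_\rho(x^+,\lambda^+)\le\bar\Lc_\rho(x^+,\lambda_k;x_k)+\tfrac1\rho\|\lambda^+-\lambda_k\|^2+C_2\|d\|^2,
\]
with $C_2$ independent of $\beta$. Strong convexity of the subproblem gives $\bar\Lc_\rho(x^+,\lambda_k;x_k)\le\Lc_\rho(x_k,\lambda_k)-\beta\|d\|^2$. Hence \eqref{test} holds for $\beta\ge\max\{1,2C_2\}$. \qed

\end{document}
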